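\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}

\title[Cylinders in du Val del Pezzo surfaces]{Cylinders in du Val del Pezzo surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cheltsov, Park and Won lists the del Pezzo surfaces with du Val singularities that have no anticanonical polar cylinder. We give a short proof of it, smooth surfaces included. Absence is proved by induction on the degree, by lifting a cylinder to a blow up. In degrees at most $3$, the cylinders are read off from an equation that is linear in one variable. The classification of singularity types is not used.
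\end{abstract}

\maketitle

The ground field $\Bbbk$ is algebraically closed and has characteristic $0$.

\section{Introduction}

Let $S$ be a \emph{du Val del Pezzo surface}, that is, a projective surface with at worst du Val singularities and with $-K_S$ ample. Its degree is $K_S^2$, and its anticanonical cone is
$$
\hat S=\operatorname{Spec}\bigoplus_{n\geqslant 0}H^0\big(S,\mathcal{O}_S(-nK_S)\big).
$$
Kishimoto, Prokhorov and Zaidenberg showed that $\mathbb{G}_a$-actions on $\hat S$ are detected by certain open subsets of $S$.

\begin{definition}
A \emph{cylinder} is a variety isomorphic to $Z\times\Aff^1$ with $Z$ affine. An open cylinder in $S$ is \emph{$(-K_S)$-polar} if its complement is the support of an effective $\QQ$-divisor $D\sim_\QQ-K_S$.
\end{definition}

\begin{lemma}\label{lemma:KPZ}
There is a nontrivial $\mathbb{G}_a$-action on $\hat S$ precisely when $S$ has a $(-K_S)$-polar cylinder.
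\end{lemma}
\begin{proof}
This is a case of \cite[Corollary~3.2]{KPZ13}.
\end{proof}

For smooth $S$, they constructed such cylinders in degrees at least $4$ \cite{KPZ11} and excluded them in degrees $1$ and $2$ \cite{KPZ14}. Cheltsov, Park and Won excluded them on smooth cubics \cite{CPW16a}, and then obtained the full classification.

\begin{theorem}[{\cite[Theorem~1.5]{CPW16b}}]\label{theorem:main}
Let $S$ be a du Val del Pezzo surface of degree $d$, possibly smooth.
\begin{itemize}
\item[I.] There is no $(-K_S)$-polar cylinder in $S$ in the following cases:
\begin{enumerate}
\item $d=1$ and every singular point is of type $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ or $\mathrm{D}_4$;
\item $d=2$ and every singular point is of type $\mathrm{A}_1$;
\item $d=3$ and $S$ is smooth.
\end{enumerate}
\item[II.] In all other cases $S$ contains a $(-K_S)$-polar cylinder.
\end{itemize}
\end{theorem}

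Lemma~\ref{lemma:KPZ} is needed only to draw the following consequence.

\begin{corollary}
The cone $\hat S$ has no nontrivial $\mathbb{G}_a$-action if and only if $S$ is listed in Theorem~\ref{theorem:main}~(I).
\end{corollary}

The proof in \cite{CPW16b} quotes the smooth cases, and it relies on \cite{CPW16a} for the smooth points of surfaces of degree $2$. The smooth cubic is treated in \cite{CPW16a} by going through all types of tangent hyperplane sections. In degrees $1$ and $2$, the cylinders of \cite{CPW16b} are given in tables indexed by the singularity types. The survey \cite[\S2]{CPPZ} contains a later account of both parts. Sawahara \cite{Sa23,Sa24} constructs cylinders for arbitrary ample polarisations in degrees at least $2$, working on the minimal resolution. For surfaces of Picard rank one there is also an approach to absence through Corti's inequality; see \cite{LNS} and the references there.

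This article proves all of Theorem~\ref{theorem:main} from inversion of adjunction and the textbook facts recalled in Section~\ref{section:preliminaries}. Two observations remove most of the work.
\begin{itemize}
\item Blowing up a smooth point at which the boundary divisor has multiplicity greater than $1$ preserves the polar cylinder, and it turns a surface of degree $3$ or $2$ in the list (I) into another surface in that list (Lemma~\ref{lemma:descent}). So neither cubic surfaces nor smooth points in degree $2$ need any further analysis.
\item Every surface of degree at most $3$ outside the list has an equation $ug(x,y,z)=h(x,y,z)$ (Lemma~\ref{lemma:equation}). Removing the curve $xg=0$, or in one case $yg=0$, leaves a cylinder. This replaces the tables.
\end{itemize}

The other ingredients come from earlier work. Lemma~\ref{lemma:tiger} is the obstruction used in \cite{KPZ11,KPZ14,CPW16a,CPW16b}. Lemmas~\ref{lemma:dP1} and~\ref{lemma:dP2} are shortened forms of estimates in \cite[\S3]{CPW16b}. They use a special case of an inequality of Cheltsov \cite[Theorem~13]{Ch14}, which we derive from one convex combination. The passage from a cubic to a nodal surface of degree $2$ is used in \cite{CPW16a} to study log pairs; here it is applied to the cylinder itself and continued down to degree $1$. The construction for $d\geqslant4$ extends that of \cite[Theorem~3.19]{KPZ11}. For a cubic, our equation expresses the projection from a singular point, as in \cite[\S4.1]{CPW16b}, and for $d=1$ it is a variant of Tate's normal form for a fibre of type $\mathrm{I}_5$ \cite{Ta75}. All of these steps are proved below.

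\section{Preliminaries}\label{section:preliminaries}

\subsection{Log canonical pairs}

Log canonicity at a point is preserved by decreasing coefficients and by taking convex combinations of divisors. In the next two lemmas, $Q$ is a smooth point of a surface $X$, and $\Omega$ is an effective $\QQ$-divisor on $X$.

\begin{lemma}\label{lemma:adjunction}
Let $B\not\subset\Supp(\Omega)$ be an irreducible curve through $Q$ that is smooth at $Q$. If $(\Omega\cdot B)_Q\leqslant1$, then $(X,B+\Omega)$ is log canonical at $Q$. In particular, $(X,\Omega)$ is log canonical at $Q$ whenever $\mult_Q(\Omega)\leqslant1$.
\end{lemma}
\begin{proof}
The first assertion is inversion of adjunction \cite[Theorem~5.50]{KM}. For the second, take $B$ general, so that $(\Omega\cdot B)_Q=\mult_Q(\Omega)$.
\end{proof}

\begin{lemma}\label{lemma:two-curves}
Let $B_1,B_2\not\subset\Supp(\Omega)$ be irreducible curves that are smooth at $Q$ and meet transversally there. Let $w_i\geqslant(\Omega\cdot B_i)_Q$ and $a_i\geqslant0$ be rational numbers with
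$$
w_1+w_2\leqslant2,\qquad a_1\leqslant1-\frac{w_2}{2},\qquad a_2\leqslant1-\frac{w_1}{2}.
$$
Then $(X,a_1B_1+a_2B_2+\Omega)$ is log canonical at $Q$.
\end{lemma}
\begin{proof}
If $w_1w_2=0$, then $Q\notin\Supp(\Omega)$ and the assertion is clear. Otherwise, the divisor $(1-\frac{w_2}{2})B_1+(1-\frac{w_1}{2})B_2+\Omega$ equals
$$
\frac{w_1}{2}\Big(B_1+\frac{\Omega}{w_1}\Big)+\frac{w_2}{2}\Big(B_2+\frac{\Omega}{w_2}\Big)+\Big(1-\frac{w_1+w_2}{2}\Big)(B_1+B_2).
$$
By Lemma~\ref{lemma:adjunction}, this is a convex combination of three divisors that are log canonical at $Q$.
\end{proof}

\subsection{Del Pezzo surfaces and their singular points}\label{subsection:facts}

We refer to \cite{HW} and \cite[Chapter~8]{Do} for the following facts. Let $S$ be a du Val del Pezzo surface of degree $d$, and let $f\colon\tilde S\to S$ be its minimal resolution. Then $K_{\tilde S}=f^*K_S$, so $\tilde S$ is a \emph{weak del Pezzo surface}: it is smooth and $-K_{\tilde S}$ is nef and big. Conversely, contracting all the $(-2)$-curves of a weak del Pezzo surface gives a du Val del Pezzo surface. Unless $S$ is a quadric, $\tilde S$ is obtained from $\PP^2$ by $9-d$ successive blow ups.

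If $d\leqslant3$, then $S$ is a hypersurface with $\mathcal{O}_S(1)=\mathcal{O}_S(-K_S)$. In coordinates $u,x,y,z$, it is
\begin{itemize}
\item a cubic in $\PP^3$ if $d=3$;
\item a quartic $z^2=\Phi(u,x,y)$ in $\PP(1,1,1,2)$ if $d=2$;
\item a sextic $z^2=\Phi(u,x,y)$ in $\PP(1,1,2,3)$ if $d=1$.
\end{itemize}
In the last case $y^3$ occurs in $\Phi$, and $S$ is smooth at the point $u=x=0$.

We also use the standard recognition of du Val points (see \cite{BW} or \cite[\S4.2]{KM}). A singular point $z^2=\phi(x,y)$ at the origin is of type
\begin{itemize}
\item $\mathrm{A}_1$ if the quadratic part of $\phi$ is not a square;
\item $\mathrm{A}_2$ if it is the square of a nonzero linear form that does not divide the cubic part;
\item $\mathrm{A}_3$ if, for the weights $1,2$ of $x,y$, the lowest part of $\phi$ is $c_0y^2+c_1x^2y+c_2x^4$ with $c_0\neq0$ and is not a square;
\item $\mathrm{D}_4$ if the quadratic part is zero and the cubic part has three distinct linear factors.
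\end{itemize}

An \emph{anticanonical $\QQ$-divisor} on a surface $X$ will always mean an effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $-K_X$.

\section{Absence of cylinders}

\subsection{Surfaces of degree $1$}

Let $S$ be a du Val del Pezzo surface of degree $1$, and let $P\in S$ be a smooth point or a point of type $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ or $\mathrm{D}_4$. Choose a member $C$ of the pencil $|-K_S|$ through $P$. It is irreducible and reduced, since $-K_S\cdot C=1$.

\begin{lemma}\label{lemma:dP1}
If $D$ is an anticanonical $\QQ$-divisor with $C\not\subset\Supp(D)$, then $(S,D)$ is log canonical at $P$.
\end{lemma}
\begin{proof}
If $P$ is smooth, then $\mult_P(D)\leqslant D\cdot C=1$ and Lemma~\ref{lemma:adjunction} applies. Otherwise, let $f\colon X\to S$ be the minimal resolution of $P$, with exceptional curves $E_i$. We must show that $(X,f^*D)$ is log canonical along these curves. Write
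$$
f^*D=\Omega+\sum a_iE_i,\qquad f^*C=\tilde C+\sum c_iE_i,\qquad w_i=\Omega\cdot E_i\geqslant0,
$$
where $\Omega$ and $\tilde C$ are the proper transforms. The $c_i$ are positive integers because $C$ is Cartier, and
\begin{equation}\label{equation:w}
\sum w_i\leqslant\sum c_iw_i\leqslant\Omega\cdot f^*C=1.
\end{equation}
Since $f^*D\cdot E_i=0$, the vector $(a_i)$ is the image of $(w_i)$ under the inverse of the Cartan matrix.

For $\mathrm{A}_1$, $\mathrm{A}_2$ and $\mathrm{A}_3$, the inverse matrices are
$$
\frac12,\qquad
\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
\frac14\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix}.
$$
Their entries are at most $1$ on the diagonal and at most $\frac12$ off it. Hence
$$
a_j\leqslant w_j+\frac12\sum_{i\neq j}w_i\leqslant1-\frac12\sum_{i\neq j}w_i,
$$
and Lemma~\ref{lemma:two-curves} gives log canonicity wherever two exceptional curves meet.

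For $\mathrm{D}_4$, let $E_0$ be the central curve. From $\tilde C\cdot E_0\geqslant0$ we get $2c_0\geqslant c_1+c_2+c_3\geqslant3$, so $c_0\geqslant2$. Solving for the $a_i$ and using \eqref{equation:w}, we find
$$
a_0=2w_0+w_1+w_2+w_3\leqslant1,\qquad
a_i+w_0=\frac{a_0+w_i+2w_0}{2}\leqslant1\quad(i=1,2,3).
$$
As $(\Omega+a_iE_i)\cdot E_0=w_0+a_i$, Lemma~\ref{lemma:adjunction} with $B=E_0$ gives log canonicity at $E_0\cap E_i$.

In all four cases $a_i\leqslant1$ and $w_i\leqslant1$ for every $i$. So Lemma~\ref{lemma:adjunction} also covers the points that lie on only one exceptional curve.
\end{proof}

\subsection{Surfaces of degree $2$}

Let $S$ have degree $2$ and only singular points of type $\mathrm{A}_1$. Let $f\colon X\to S$ be the blow up of a singular point $P$, with exceptional $(-2)$-curve $E$. The surface $X$ is smooth along $E$.

The surface $S$ is a double plane whose branch quartic has a node at the image of $P$. Thus $X$ is a double cover of the blow up $\mathbb{F}_1$ of that node, branched along the proper transform of the quartic, and $E$ is the preimage of the negative section. The ruling of $\mathbb{F}_1$ induces a morphism $X\to\PP^1$ whose fibres are the divisors $f^*C-E$ with $P\in C\in|-K_S|$. These fibres do not contain $E$. They are connected, because every line of the ruling meets the branch curve.

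Fix a point $Q\in E$, and let $F=f^*C-E$ be the fibre through $Q$.

\begin{lemma}\label{lemma:dP2}
If $D$ is an anticanonical $\QQ$-divisor whose support omits a component of $C$, then $(X,f^*D)$ is log canonical at $Q$.
\end{lemma}
\begin{proof}
Write $f^*D=aE+\Delta$, where $\Delta$ is the proper transform. Then
$$
\Delta\cdot E=2a,\qquad \Delta\cdot F=2-2a\geqslant0.
$$
We have $-K_X\sim E+F$ and $-K_X\cdot F=2$. Hence every component $G$ of $F$ satisfies
$$
E\cdot G=-K_X\cdot G\in\{1,2\},\qquad \Delta\cdot G=(1-a)\,E\cdot G.
$$
Choose a component $G$ that is not contained in $\Supp(\Delta)$.

Suppose that $Q\in G$. Then $\mult_Q(\Delta)\leqslant\Delta\cdot G\leqslant2-2a$. Lemma~\ref{lemma:two-curves} applies to $B_1=E$ and a general curve $B_2$ through $Q$, with $(a_1,a_2)=(a,0)$ and $(w_1,w_2)=(2a,2-2a)$.

Suppose that $Q\notin G$. Then $F=G+B$ for an irreducible curve $B$ through $Q$, and $E\cdot B=E\cdot G=1$. In particular, $B$ is smooth at $Q$ and transversal to $E$. Moreover $B\cdot G\geqslant\frac12$, since $F$ is connected and $2G$ is Cartier. Write $\Delta=bB+\Omega$ with $B\not\subset\Supp(\Omega)$. Then
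$$
0\leqslant\Omega\cdot G\leqslant1-a-\frac b2,\qquad
\Omega\cdot E=2a-b,\qquad
\Omega\cdot B\leqslant\Omega\cdot F=2-2a.
$$
Put $(w_1,w_2)=(2a-b,2-2a)$. We have $w_1+w_2\leqslant2$ and $a=1-\frac{w_2}{2}$, while the first inequality gives $b\leqslant1-\frac{w_1}{2}$. So Lemma~\ref{lemma:two-curves} applies to $aE+bB+\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main} (I)}

Let $S$ be a surface of degree $d$ listed in (I), and let $f\colon\tilde S\to S$ be its minimal resolution. Suppose that $D$ is an anticanonical $\QQ$-divisor such that
$$
U=S\setminus\Supp(D)\cong Z\times\Aff^1.
$$
Since $U$ is normal, the curve $Z$ is smooth. Thus $U$ is smooth, and we also regard it as an open subset of $\tilde S$.

\begin{lemma}\label{lemma:tiger}
There is a point $Q\in\tilde S$ with the following properties.
\begin{enumerate}
\item The pair $(\tilde S,f^*D)$ is not log canonical at $Q$.
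\item For every $C\in|-K_S|$, there is an anticanonical $\QQ$-divisor $D'$ whose support omits a component of $C$ and such that $(\tilde S,f^*D')$ is not log canonical at $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a composition $\pi\colon W\to\tilde S$ of blow ups of points outside $U$ such that the projection $U\to Z$ extends to a morphism from $W$ to the smooth completion of $Z$. A general fibre $F$ is isomorphic to $\PP^1$ and has exactly one point outside $U$. So exactly one component $\Gamma$ of $W\setminus U$ is not contained in a fibre, and $\Gamma\cdot F=1$ since the characteristic is $0$. Let $Q$ be any point of $\pi(\Gamma)$.

Call an anticanonical $\QQ$-divisor $D'$ on $S$ \emph{vertical} if $\Supp(D')\cap U$ is a union, possibly empty, of fibres of $U\to Z$. For such a divisor write
$$
K_W+D'_W=\pi^*(K_{\tilde S}+f^*D')\sim_\QQ0.
$$
All components of $D'_W$ other than $\Gamma$ lie in fibres. Hence the coefficient of $\Gamma$ is $D'_W\cdot F=-K_W\cdot F=2$, and $(\tilde S,f^*D')$ is not log canonical at $Q$. Since $D$ is vertical, this proves (1).

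Let $t$ be a nonconstant regular function on $Z$, viewed as a rational function on $S$. Its poles lie in $\Supp(D)$. So $D_1=D+\epsilon\operatorname{div}(t)$ is a vertical anticanonical $\QQ$-divisor for all small rational $\epsilon>0$, and we may choose $\epsilon$ with $D_1\neq C$. Let $\lambda\geqslant0$ be the largest number for which $D_1-\lambda C$ is effective. It is rational. Also $\lambda<1$, because the nonzero numerically trivial divisor $D_1-C$ cannot be effective. Then $D'=(D_1-\lambda C)/(1-\lambda)$ is vertical and omits a component of $C$, which proves (2).
\end{proof}

\begin{lemma}\label{lemma:descent}
Suppose that $d\in\{2,3\}$ and that $\mult_P(D)>1$ at a smooth point $P$ of $S$. Then some surface $S'$ of degree $d-1$ listed in (I) has a $(-K_{S'})$-polar cylinder.
\end{lemma}
\begin{proof}
Let $\sigma\colon Y\to\tilde S$ be the blow up of $P$, with exceptional curve $E$. The system $|-K_S|$ defines a finite morphism. So for every irreducible curve $G\subset S$, some member of $|-K_S|$ passes through $P$ and does not contain $G$, whence $-K_S\cdot G\geqslant\mult_P(G)$. Thus $-K_Y$ is non-negative on the proper transform of $G$. It is also non-negative on $E$ and on the $f$-exceptional curves, and $K_Y^2=d-1>0$. Therefore $Y$ is a weak del Pezzo surface. Let $f'\colon Y\to S'$ contract its $(-2)$-curves.

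Since $\mult_P(D)>1$, the divisor $D_Y=\sigma^*f^*D-E$ is an anticanonical $\QQ$-divisor whose support is the whole preimage of $\Supp(D)$. Its complement is therefore $U$. As $D_Y$ is numerically trivial over $S'$, it is the pull-back of $f'_*D_Y$, so $U$ is the preimage of $S'\setminus\Supp(f'_*D_Y)$. Being affine, $U$ contains no exceptional curve of $f'$. It is thus mapped isomorphically onto a $(-K_{S'})$-polar cylinder.

It remains to show that $S'$ is listed in (I). The class $E+\frac{1}{d-1}K_Y$ is orthogonal to $K_Y$ and has square $-\frac{d}{d-1}$. The intersection form is negative definite on $K_Y^\perp$ by the Hodge index theorem. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{equation:Hodge}
(R\cdot E)^2\leqslant\frac{d}{d-1}\,(-R^2)
\end{equation}
for every combination $R$ of $(-2)$-curves on $Y$. Note also that a $(-2)$-curve disjoint from $E$ is already a $(-2)$-curve on $\tilde S$.

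Let $d=3$. Then $\tilde S$ has no $(-2)$-curves, so every $(-2)$-curve on $Y$ meets $E$. If two of them were adjacent, their sum $R$ would have $R^2=-2$ and $R\cdot E\geqslant2$, and \eqref{equation:Hodge} would give $4\leqslant3$. Hence all singular points of $S'$ are of type $\mathrm{A}_1$.

Let $d=2$. Then the $(-2)$-curves on $\tilde S$ are disjoint, so of any two adjacent $(-2)$-curves on $Y$ at least one meets $E$. If $R_1,R_2,R_3,R_4$ were a chain of $(-2)$-curves on $Y$, then
$$
R=(R_1+R_2)+(R_2+R_3)+(R_3+R_4)
$$
would have $R^2=-4$ and $R\cdot E\geqslant3$, and \eqref{equation:Hodge} would give $9\leqslant8$. The only connected ADE diagrams without a chain of four vertices are $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ and $\mathrm{D}_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} (I)]
Choose a counterexample $S$ of the smallest degree $d$. Let $Q$ be the point given by Lemma~\ref{lemma:tiger}, and put $P=f(Q)$. If $d=1$, then Lemma~\ref{lemma:tiger}~(2) contradicts Lemma~\ref{lemma:dP1}. If $d=2$ and $P$ is singular, it contradicts Lemma~\ref{lemma:dP2}. Hence $d\in\{2,3\}$ and $P$ is a smooth point. Then $\mult_P(D)>1$ by Lemmas~\ref{lemma:tiger}~(1) and~\ref{lemma:adjunction}, and Lemma~\ref{lemma:descent} yields a counterexample of degree $d-1$. This contradicts the choice of $S$.
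\end{proof}

\section{Construction of cylinders}

We now prove Theorem~\ref{theorem:main}~(II). Apart from the quadrics, every surface will receive one of the following cylinders from a weighted projective plane with coordinates $x,y,z$.

\begin{lemma}\label{lemma:plane}
Let $g(x,y,z)$ be a nonzero quasi-homogeneous polynomial.
\begin{enumerate}
\item If $x$ has weight $1$ and $g=cx^kz+q(x,y)$ with $c\in\Bbbk$, then the open set $xg\neq0$ is a cylinder.
\item If the weights are $1,2,3$ and $g=cyz+q(x,y)$ with $c\in\Bbbk^*$, then the open set $yg\neq0$ is a cylinder.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the set is given by $cz+q(1,y)\neq0$ in the affine plane $x=1$. If $c\neq0$, the functions $g$ and $y$ identify it with $(\Aff^1\setminus\{0\})\times\Aff^1$. If $c=0$, it is the product of the affine curve $q(1,y)\neq0$ and the $z$-line.

In (2), put $s=y^5/g^2$ and $t=g/y^2$. These have degrees $0$ and $1$, and $y=st^2$, $g=s^2t^5$. Hence
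$$
\Bbbk[x,y,z,(yg)^{-1}]=\Bbbk[x,y^{\pm1},g^{\pm1}]=\Bbbk[x/t,s^{\pm1},t^{\pm1}].
$$
The part of degree $0$ is $\Bbbk[x/t,s^{\pm1}]$, so the set is $(\Aff^1\setminus\{0\})\times\Aff^1$.
\end{proof}

In suitable coordinates, a nonzero ternary quadratic form is either $xz+y^2$ or independent of $z$. So Lemma~\ref{lemma:plane}~(1) applies to every conic in $\PP^2$, including the degenerate ones.

\subsection{High degrees}

\begin{theorem}\label{theorem:high}
Every du Val del Pezzo surface $S$ of degree $d\geqslant4$ has a $(-K_S)$-polar cylinder.
\end{theorem}
\begin{proof}
If $S$ is a quadric, $ux=yz$ or $ux=y^2$, take the open set $x\neq0$, which is $\Aff^2$.

Otherwise, let $f\colon\tilde S\to S$ be the minimal resolution and let $\rho\colon\tilde S\to\PP^2$ be a composition of $9-d\leqslant5$ blow ups. Write $K_{\tilde S}=\rho^*K_{\PP^2}+E$, where $E$ is the sum of the total transforms of the exceptional curves. Each blow up imposes at most one linear condition on the six-dimensional space of quadratic forms. So there is a conic $C$, possibly degenerate, with $\rho^*C\geqslant E$. By Lemma~\ref{lemma:plane}~(1), there is a line $L$ such that $U=\PP^2\setminus(C\cup L)$ is a cylinder.

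The divisor
$$
\tilde D=(\rho^*C-E)+\rho^*\Big(\frac14C+\frac12L\Big)
$$
is an anticanonical $\QQ$-divisor with support $\rho^{-1}(C\cup L)$. This support contains all $\rho$-exceptional curves, so its complement is isomorphic to $U$. We have $\tilde D=f^*f_*\tilde D$, and the affine surface $U$ contains no $f$-exceptional curve. Hence $S\setminus\Supp(f_*\tilde D)\cong U$.
\end{proof}

\subsection{Low degrees}

Let $S$ be a du Val del Pezzo surface of degree $d\leqslant3$ that is not listed in (I). It has a singular point $P$, which we choose not of type $\mathrm{A}_1$ if $d=2$, and not of type $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$, $\mathrm{D}_4$ if $d=1$. We regard $S$ as a hypersurface, as in \S\ref{subsection:facts}.

\begin{lemma}\label{lemma:equation}
In suitable quasi-homogeneous coordinates, $S$ is given by
$$
u\,g(x,y,z)=h(x,y,z),
$$
where $g$ is as in Lemma~\ref{lemma:plane}~(1) or (2).
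\end{lemma}
\begin{proof}
Some coordinate of weight $1$ does not vanish at $P$, and $z$ vanishes at $P$ if $d\leqslant2$. So we may assume that $P=(1:0:0:0)$, keeping the shape of the equation.

If $d=3$, the equation is already $ug=h$ with $g$ a quadratic form, and a linear change of $x,y,z$ gives $g=cxz+q(x,y)$.

Suppose that $d\leqslant2$. Let $e$ be the degree of $\Phi$, so that $e=4$ for $d=2$ and $e=6$ for $d=1$. Put $\phi(x,y)=\Phi(1,x,y)$, and let $\phi_i$ be its part of weighted degree $i$, so that $\Phi=\sum u^{e-i}\phi_i$. We claim that coordinates can be chosen with
\begin{equation}\label{equation:square}
\phi=\ell^2+\phi_{e-1}+\phi_e,
\end{equation}
where $\ell$ is a scalar multiple, possibly zero, of $x$ if $d=2$, and of $x^2$ or $y$ if $d=1$.

Since $P$ is not of type $\mathrm{A}_1$, the quadratic part of $\phi$ is $(\alpha x+\beta y)^2$ for some $\alpha,\beta\in\Bbbk$. For $d=2$ the claim follows by a linear change of $x,y$. For $d=1$ we may use the substitutions $y\mapsto y+\lambda ux+\mu x^2$. The monomials of weighted degree at most $4$ that can occur in $\phi$ are
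$$
x^2,\quad xy,\quad y^2,\quad x^3,\quad x^2y,\quad x^4.
$$
\begin{itemize}
\item Let $\beta\neq0$. A substitution makes $\alpha=0$. Then $x^3$ does not occur, as $P$ is not of type $\mathrm{A}_2$. Next, $\phi_4$ is a square $(\beta y+\gamma x^2)^2$, as $P$ is not of type $\mathrm{A}_3$. Another substitution makes $\gamma=0$, and we take $\ell=\beta y$.
\item Let $\beta=0$. Then $\alpha=0$, because $y^3$ occurs in $\phi$ and $P$ is not of type $\mathrm{A}_2$. As $P$ is not of type $\mathrm{D}_4$, the cubic part of $\phi$ has a repeated linear factor. This factor involves $y$, so a substitution turns it into $y$. Now only $x^4$ is left from the list above, and we take for $\ell$ a multiple of $x^2$.
\end{itemize}
This proves \eqref{equation:square}. The equation of $S$ is thus $z^2=u^2\ell^2+u\phi_{e-1}+\phi_e$. Replacing $z$ by $z+u\ell$, we obtain
$$
u\,(2\ell z-\phi_{e-1})=\phi_e-z^2,
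$$
which has the required shape.

Finally, $g\neq0$ in all three degrees. Otherwise $P$ would be the isolated singular point $h(x,y,z)=0$, where the degree of $h$ is the sum of the weights of $x,y,z$. Such a point is simple elliptic and not du Val.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} (II)]
By Theorem~\ref{theorem:high}, we may assume that $d\leqslant3$, so that $S$ is given as in Lemma~\ref{lemma:equation}. Put $p=xg$ in case (1) of Lemma~\ref{lemma:plane} and $p=yg$ in case (2). Where $p\neq0$, the equation of $S$ reads $u=h/g$. Hence the projection $(u:x:y:z)\mapsto(x:y:z)$ identifies the open subset $p\neq0$ of $S$ with the open subset $p\neq0$ of the weighted projective plane, which is a cylinder by Lemma~\ref{lemma:plane}. If $n$ is the degree of $p$, then $p$ is a nonzero section of $\mathcal{O}_S(-nK_S)$. So the complement of this cylinder is the support of the anticanonical $\QQ$-divisor $\frac1n\operatorname{div}(p)$.
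\end{proof}

\end{document}
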